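# Mixing regions of arbitrary shape inside a translating droplet under arbitrarily weak rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A droplet used as a microreactor should be mixed where a reaction is wanted and left intact elsewhere. For a translating spherical drop, sinusoidal rotation about an oblique axis is known numerically to mix a toroidal layer, which becomes thinner as the amplitude decreases. We keep the flow, the axis and the range of angular velocities, and free the waveform. We prove that, for every positive amplitude, the resulting flow maps approximate in the mean every volume-preserving rearrangement of the drop. Regions of any shape and size, up to the entire drop, can therefore be mixed to any accuracy while the remaining fluid is returned to its initial position. This holds exactly when the axis is neither parallel nor perpendicular to the translation. The proof rests on an echo: nineteen weak pulses reflect the drop in its equatorial plane, which reverses the internal circulation.

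## I. INTRODUCTION

Reactions in microfluidic droplets [1] take place at small Reynolds number, where stirring relies on chaotic advection. A standard model superposes a rigid rotation on the Hill vortex inside a translating drop [2].

Chabreyrie, Vainchtein, Chandre, Singh and Aubry [3] let the rotation rate oscillate between $0$ and $\varepsilon$. Their computations show a chaotic layer around a resonant torus, with the forcing frequency selecting its position and $\varepsilon$ its thickness. Later work treated triangular waveforms and other orientations of the axis [4], and Wu and Vainchtein described the size of the layer analytically [5]. Weak resonant forcing can mix nearly all of a cellular flow [6], but in the drop it has three limitations:

- The mixed region has the shape of a toroidal shell.
- Higher resonances create additional layers near the axis and the surface.
- The region shrinks as $\varepsilon\to0$. Complete mixing is reported in [3] for $\varepsilon\ge0.175$.

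From the viewpoint of control theory, one asks which maps of the drop the rotation can produce. Hu [7] homogenizes a whole domain by switching between two flows constructed for that purpose. Agrachev and Kazandjian [8] approximate volume-preserving diffeomorphisms of a torus by adding uniform translations to a fixed flow, and related density theorems hold on spheres [9]. The controls in [8] are not subject to an amplitude bound, and fast translations are used there to reverse the fixed flow. In the drop, the vortex can be neither switched off nor overpowered, and it shears the fluid indefinitely.

We show that an arbitrarily weak rotation can undo this shear. It follows that every volume-preserving rearrangement can be approximated, which removes all three limitations.

The mechanism is related to spin, plasma and rotor echoes [10] and to the use of sawtooth modulations on particle beams [11]. We also use linearization about an auxiliary control, as in Coron's return method [12], the Lie saturation technique [13], and approximation by permutations of cubes [14]. The main new step is the construction of an almost perfect echo, on all streamlines at once, from one small nonnegative scalar signal.

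## II. MODEL

### A. Flow equation and admissible signals

Let $B$ be the open unit ball, $r=|\mathbf x|$ and $\rho^2=x^2+y^2$. As in [3], tracers obey
$$
\dot{\mathbf x}=H(\mathbf x)+a(t)R(\mathbf x),\qquad H=(zx,\;zy,\;1-2\rho^2-z^2),\qquad R=\boldsymbol\omega\times\mathbf x, \tag{1}
$$
where $\boldsymbol\omega=(\omega_x,0,\omega_z)$ is a fixed unit vector. We assume $\omega_x\omega_z\ne0$. Reference [3] has $\omega_x=\omega_z=1/\sqrt2$.

Fix $\varepsilon>0$. A *signal* is a smooth function $a:[0,T]\to[0,\varepsilon]$ that vanishes near $0$ and $T$. Signals can be concatenated or repeated periodically. We write $\Phi_t$ for the flow map of (1).

A *rearrangement* is an invertible measurable volume-preserving map of $B$, defined up to null sets. Rearrangements form a group $\mathcal G$, with the right-invariant distance
$$
d(g,g')=\int_B|g(\mathbf x)-g'(\mathbf x)|\,d\mathbf x .
$$

### B. Integrable case

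The field $H$ conserves the azimuth $\phi$ and the streamfunction $\psi=\rho^2(1-r^2)/2$. For $0<\psi<1/8$ its streamlines are closed, with frequency given by [3]
$$
\frac{2\pi}{\Omega(\psi)}=\int_{-\pi/2}^{\pi/2}\frac{\sqrt2\,d\alpha}{\sqrt{1+\gamma\sin\alpha}},\qquad \gamma=\sqrt{1-8\psi}.
$$
Pairing $\alpha$ with $-\alpha$ shows that the integral has positive derivative in $\gamma$. Hence $\Omega'>0$, and $I=\Omega(\psi)\in(0,\sqrt2)$ can serve as a coordinate.

Let $\chi$ be the uniform phase on a streamline, with $\chi=0$ at its inner crossing of the plane $z=0$. Put $\lambda=(I,\phi)$. In the coordinates $(\lambda,\chi)$, which cover almost all of $B$, we have $H=I\partial_\chi$. A *shell* is a set $\{I_-\le I\le I_+\}$ with $0<I_-<I_+<\sqrt2$.

The reflection $Z(x,y,z)=(x,y,-z)$ preserves $\psi$, carries $H$ to $-H$, and acts as $(\lambda,\chi)\mapsto(\lambda,-\chi)$.

We shall need the Fourier series of
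$$
Q=\psi\,(1-r^2)=\sum_n q_n(I)e^{in\chi}.
$$
Along a streamline, $v=\sqrt{1-r^2}$ satisfies $\dot v^2=v^2-v^4-2\psi$. Thus $v=v_+\operatorname{dn}(v_+\chi/I)$, with $v_+^2=(1+\gamma)/2$ and squared modulus $2\gamma/(1+\gamma)$. The series of $\operatorname{dn}^2$ [15] gives, with nome $q\in(0,1)$,
$$
q_n(I)=\psi I^2\,\frac{|n|\,q^{|n|}}{1-q^{2|n|}}\neq0\qquad(n\ne0). \tag{2}
$$

### C. Perturbed case

With the rotation on,
$$
\dot\lambda=a(t)\,R\cdot\nabla\lambda,\qquad \dot\chi=I+a(t)\,R\cdot\nabla\chi , \tag{3}
$$
and the coefficients are smooth on every shell.

Effects of higher order in $a$ are described by the brackets $[V,W]=(V\cdot\nabla)W-(W\cdot\nabla)V$. Let $\mathfrak L$ be the Lie algebra generated by $H$ and $R$. Let $\mathfrak L_n$ be the span of the iterated brackets, including those of length one, in which $R$ occurs at most $n$ times. All these fields are polynomial, divergence-free and tangent to the sphere. We write $e^{tV}$ for the flow of $V$, and $g^*W=(Dg)^{-1}W\circ g$.

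Set $R_{\mathbf c}=\mathbf c\times\mathbf x$ and $H_{\mathbf e}=(1-2r^2)\mathbf e+(\mathbf e\cdot\mathbf x)\mathbf x$. Write $H_x,H_y,H_z=H$ when $\mathbf e$ is a coordinate vector. Using $\mathbf x\cdot H_{\mathbf e}=(1-r^2)\,\mathbf e\cdot\mathbf x$, direct differentiation gives
$$
[R_{\mathbf c},H_{\mathbf e}]=H_{\mathbf e\times\mathbf c},\qquad [H_{\mathbf c},H_{\mathbf e}]=p\,R_{\mathbf c\times\mathbf e},\qquad p=6r^2-5. \tag{4}
$$
In particular $\omega_xH_y=[R,H]$ and $\omega_zH_x=\omega_xH+[R,H_y]$. Every $H_{\mathbf e}$ therefore lies in $\mathfrak L_2$.

## III. METHODS AND RESULTS

**Theorem.** *Let $\omega_x\omega_z\neq0$ and $\varepsilon>0$. Let $D\subseteq B$ be open and connected, and let $g$ be a rearrangement equal to the identity outside $D$. For every $\delta>0$ and every sufficiently large $T$ there is a signal of duration $T$ such that*
$$
\int_B|\Phi_T-g|\,d\mathbf x<\delta,\qquad \sup_{0\le t\le T}\int_{B\setminus D}|\psi\circ\Phi_t-\psi|\,d\mathbf x<\delta. \tag{5}
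$$

Taking $D=B$ shows that the flow maps are dense in $\mathcal G$. The second inequality says that, throughout the process, the fluid starting outside $D$ stays close in the mean to its original tori.

The main task is to approximate $Z$. Let $\operatorname{saw}\chi$ be the representative of $\chi$ modulo $2\pi$ in $(-\pi,\pi]$. Suppose that after a long time $\tau$ we could change $I$ by the small amount $-2\tau^{-1}\operatorname{saw}\chi$. Then
$$
\chi(2\tau)\equiv\chi(\tau)+\tau I-2\chi(\tau)=-\chi(0)\pmod{2\pi},
$$
which is the action of $Z$.

Section A produces such kicks, accompanied by a drift of $\lambda$ that may be much larger than the kick. Section B cancels the effect of this drift. Section C deduces the theorem.

### A. Generation of sawtooth kicks

The first lemma approximates the sawtooth with a bounded number of factors $R$. This bound will make the number of pulses independent of the required accuracy.

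**Lemma 1.** *On every shell $\Sigma$, the function $\operatorname{saw}\chi$ is an $L^2(\Sigma)$ limit of functions $V\cdot\nabla I$ with $V\in\mathfrak L_8$.*

*Proof.* For an axisymmetric function $P$, let $X_P$ be the field with components $\dot\rho=-\rho^{-1}\partial_zP$, $\dot z=\rho^{-1}\partial_\rho P$ and $\dot\phi=0$. Then $H=X_\psi$ and $[X_{P_1},X_{P_2}]=X_{\{P_1,P_2\}}$, where
$$
\{P_1,P_2\}=X_{P_1}\cdot\nabla P_2=J(I)\,(\partial_IP_1\,\partial_\chi P_2-\partial_\chi P_1\,\partial_IP_2),\qquad J=\Omega\Omega'>0.
$$
By (4),
$$
[H_x,[H_x,H]]+[H_y,[H_y,H]]=2pH-12(1-r^2)(zx,zy,-\rho^2).
$$
Since $X_Q=(1-r^2)\bigl(H+(zx,zy,-\rho^2)\bigr)$, the right side equals $2H-12X_Q$. Hence $X_Q\in\mathfrak L_4$.

Put $Q^{(j)}=(H\cdot\nabla)^jQ$. Bracketing with $H$ shows that $X_{Q^{(j)}}\in\mathfrak L_4$. So $V=[X_{Q^{(j)}},X_{Q^{(k)}}]$ lies in $\mathfrak L_8$, and
$$
V\cdot\nabla I=-J\,\partial_\chi\{Q^{(j)},Q^{(k)}\}.
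$$
We show that these functions span a dense subspace of the functions of $(I,\chi)$ on $\Sigma$ with zero mean in $\chi$. We may use the equivalent measure $dI\,d\chi$. Let $G$ be real, of zero mean in $\chi$, and orthogonal to all of them. Extend $G$ by zero outside $\Sigma$.

Let $Q_t=Q\circ e^{tH}=\sum q_ne^{in(\chi+It)}$. The integral $\int GJ\,\partial_\chi\{Q_t,Q_s\}$ is real analytic in $(t,s)$. All its derivatives vanish at the origin, so it vanishes identically. The derivatives of $Q_t$ on $\Sigma$ grow polynomially in $t$, so we can integrate against Schwartz functions of $t$ and $s$. For all $\alpha,\beta\in C_c^\infty(\mathbb R)$ this gives
$$
\int GJ\,\partial_\chi\{Q^\alpha,Q^\beta\}\,dI\,d\chi=0,\qquad Q^\alpha=\sum_n\alpha(nI)\,q_n(I)e^{in\chi}. \tag{6}
$$

Suppose $G\ne0$. Let $I_*>0$ be the largest number such that $G=0$ almost everywhere for $I<I_*$. Fix an integer $l\le-2$. Take an open interval $U\subset(I_*,\min(2I_*,\sqrt2))$ so short that $lU$ meets no other dilate $nU$, $n\in\mathbb Z$. Let $\alpha$ be supported in $U$ and $\beta$ in $lU$.

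For $I>I_*$, only the term $n=1$ of $Q^\alpha$ survives. On $U$, only the term $n=l$ of $Q^\beta$ survives. By (2), we may thus replace $Q^\alpha,Q^\beta$ in (6) by $f_1(I)e^{i\chi}$ and $f_2(I)e^{il\chi}$, with arbitrary $f_1,f_2\in C_c^\infty(U)$. Their bracket is
$$
iJ\,(lf_1'f_2-f_1f_2')\,e^{i(l+1)\chi}.
$$
The brackets for the pairs $(If_1,f_2)$ and $(f_1,If_2)$ differ by $iJ(l+1)f_1f_2\,e^{i(l+1)\chi}$. So the harmonic of $G$ of order $-(l+1)$ vanishes on $U$.

Vary $l$ and $U$. All positive harmonics of $G$ vanish for $I<2I_*$. As $G$ is real with zero mean, it vanishes there, which contradicts the choice of $I_*$. ∎

Now fix $V\in\mathfrak L_8$. Since $H\cdot\nabla I=0$, we drop any multiple of $H$, so that every bracket in $V$ contains $R$. Choose an integer $\nu\ge10$ that bounds the lengths of these brackets. For a small parameter $h>0$ set
$$
\mu=h^\nu,\qquad \tau=\mu^{-17}. \tag{7}
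$$
The symbols $O$ and $o$ refer to $h\to0$ with $V$ fixed.

**Lemma 2.** *There is a smooth periodic function $a_0:\mathbb R\to(0,1)$, of some period $S$ and independent of $h$, with the following property. Let $\Psi_t$ be the flow of $H+\mu a_0(t/h)R$. There are smooth functions $b_h$, supported in $(0,hS)$, such that $\sup|b_h|=O(\mu^{-8})$ and, uniformly on $B$,*
$$
\int b_h(t)\,\Psi_t^*R\,dt=V+O(h). \tag{8}
$$

*Proof.* Take the free Lie algebra on two letters $\xi,\eta$, and set to zero all brackets longer than $k=9\nu$. Let $\mathfrak i$ be the finite-dimensional ideal generated by $\eta$. For $a_0:[0,S]\to(0,1)$, define invertible operators on $\mathfrak i$ by
$$
M'(s)=M(s)\operatorname{ad}(\xi+a_0(s)\eta),\qquad M(0)=1.
$$
Among all $S$ and all piecewise constant $a_0$, maximize the dimension of $E=\operatorname{span}\{M(s)\eta:0\le s\le S\}$. Prolonging $a_0$ cannot enlarge $E$, so
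$$
M(S)\,e^{s_1\operatorname{ad}(\xi+\alpha_1\eta)}\cdots e^{s_j\operatorname{ad}(\xi+\alpha_j\eta)}\eta\in E
$$
for all $j\ge0$, $s_i\ge0$ and $\alpha_i\in(0,1)$. Differentiating in each $s_i$ at zero gives $E\supseteq M(S)\mathfrak i=\mathfrak i$.

Finitely many vectors $M(s)\eta$ thus span $\mathfrak i$. This persists under an $L^1$-small change that makes $a_0$ smooth and $S$-periodic. Every element of $\mathfrak i$ is then of the form $\int\beta(s)M(s)\eta\,ds$ with $\beta\in C_c^\infty(0,S)$.

For any field $W$,
$$
\frac{d}{ds}\Psi_{hs}^*W=\Psi_{hs}^*[hH+a_0(s)\mu hR,\;W].
$$
Iterating this identity $k$ times shows that the substitution $\xi\to hH$, $\eta\to\mu hR$ turns $M(s)\eta$ into $\mu h\,\Psi_{hs}^*R+O(h^{k+1})$.

Consider one bracket $m(H,R)$ occurring in $V$, of length $\ell\le\nu$ and with $n\le8$ factors $R$. Choose $\beta$ representing $m(\xi,\eta)$. Then
$$
\mu h\int\beta(s)\,\Psi_{hs}^*R\,ds=h^\ell\mu^n\,m(H,R)+O(h^{k+1}).
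$$
The function $h^{-\ell}\mu^{1-n}\beta(t/h)$ is $O(\mu^{-8})$ and gives (8) for this bracket, because $\ell+n\nu\le k$. Summing over the brackets in $V$ proves the lemma. ∎

Fix a smooth $w:\mathbb R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ near $0$. For a fixed real number $\kappa$, define the *pulse*
$$
a_\kappa(t)=\mu\,w(ht)\,a_0(t/h)+\kappa\tau^{-1}b_h(t). \tag{9}
$$
We call the first term the pump and the second the probe. The probe is $O(\mu^9)$ and is supported where $w=1$. Hence $0\le a_\kappa\le\mu$ for small $h$.

**Lemma 3.** *Under the pulse (9), uniformly for trajectories starting in a given shell,*
$$
\lambda(1/h)=\sigma\bigl(\lambda(-1/h)\bigr)+\tau^{-1}\bigl[\kappa\,(V\cdot\nabla\lambda)(\mathbf x(0))+o(1)\bigr]. \tag{10}
$$
*The map $\sigma$ does not depend on $\kappa$ or $\chi$, and $\sigma=\mathrm{id}+O(\mu/h)$ in every $C^m$ norm on compact sets.*

*Proof.* We first average the pump alone to high order, by the classical procedure [16]. Put $s=t/h$ and $\theta=ht$. On functions of $(\theta,s,\lambda,\chi)$ that are $S$-periodic in $s$, the time derivative along pump trajectories is
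$$
\mathcal D=h^{-1}\partial_s+I\partial_\chi+h\partial_\theta+h^\nu w(\theta)a_0(s)\,R\cdot\nabla .
$$
We construct $\Lambda=\lambda+O(h^\nu)$ and $\mathbf v(\theta,\lambda)=O(h^\nu)$, polynomial in $h$ with smooth coefficients, such that
$$
\mathcal D\Lambda-\mathbf v(\theta,\Lambda)=O(h^{17\nu+2}). \tag{11}
$$

Start with $\Lambda=\lambda$ and $\mathbf v=0$, for which the left side is $O(h^\nu)$. Suppose that it equals $h^jE+O(h^{j+1})$, with $j\ge\nu$. Averaging first in $s$ and then in $\chi$, write
$$
E=E_0(\theta,\lambda)+\partial_\chi E_1(\theta,\lambda,\chi)+\partial_sE_2(\theta,s,\lambda,\chi),
$$
with periodic primitives $E_1,E_2$ of zero mean. Replace $\mathbf v$ by $\mathbf v+h^jE_0$, and $\Lambda$ by $\Lambda-h^jE_1/I-h^{j+1}E_2$. The left side becomes $O(h^{j+1})$. Finitely many steps give (11). All corrections vanish for $\theta$ outside the support of $w$, so $\Lambda=\lambda$ at $t=\pm1/h$.

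Let $\sigma_-$ and $\sigma_+$ be the flow maps of $\dot\Lambda=\mathbf v(ht,\Lambda)$ over $[-1/h,0]$ and $[0,1/h]$. Both are $\mathrm{id}+O(\mu/h)$ in every $C^m$ norm. By (11) and Gronwall's inequality, they give the evolution of $\Lambda$ along pump trajectories with error $O(h/\tau)$. Set $\sigma=\sigma_+\circ\sigma_-$.

Now add the probe. On $[0,hS]$ write $\mathbf x(t)=\Psi_t(\mathbf y(t))$. Then $\dot{\mathbf y}=\kappa\tau^{-1}b_h\,\Psi_t^*R(\mathbf y)$, and $\Psi_t^*R$ is bounded in $C^1$. By (8),
$$
\mathbf y(hS)=\mathbf x(0)+\kappa\tau^{-1}V(\mathbf x(0))+O(h/\tau)+O(\mu^{18}).
$$
Both errors are $o(\tau^{-1})$. For $t\ge hS$, the true trajectory is the pump trajectory that passes through $\mathbf y(hS)$ at time $0$. Since $\Lambda=\lambda+O(\mu)$ in $C^2$, the probe amounts to a jump of $\Lambda$ at time $0$ by $\tau^{-1}[\kappa V\cdot\nabla\lambda+o(1)]$. Applying $\sigma_+$, whose derivative is $1+o(1)$, gives (10). ∎

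### B. Reversal of the vortex via an echo

**Proposition.** *For every $\delta>0$ and every sufficiently large $T$, there is a signal of duration $T$ such that $d(\Phi_T,Z)<\delta$ and $|\psi\circ\Phi_t-\psi|<\delta$ on $B$ for all $0\le t\le T$.*

*Proof.* Choose a shell $\Sigma$ whose complement has volume less than $\delta/6$, and a shell $\Sigma'$ containing $\Sigma$ in its interior. Let $V\in\mathfrak L_8$ be a field to be chosen below, and put $F=V\cdot\nabla I$. With $T=20\tau$, take
$$
a(t)=\sum_{j=1}^{19}a_{\kappa_j}(t-j\tau),\qquad \kappa_j=-\frac{\binom{20}{j}}{\binom{18}{j-1}}=-\frac{380}{j(20-j)}. \tag{12}
$$
This is a signal for small $h$. Since $\int a\,dt=O(\mu/h)$, the function $\psi$ changes by $o(1)$ throughout $B$. Trajectories from $\Sigma$ stay in $\Sigma'$, and along them $\lambda$ changes by $o(1)$.

On such a trajectory let $\mathbf x_j=\mathbf x(j\tau)$, and let $\chi_j$ be the phase at that time, lifted continuously to $\mathbb R$. Let $\lambda_0$ be the initial value of $\lambda$, and $\lambda_j=(I_j,\phi_j)$ its value after the $j$th pulse. Iterating (10), with $D\sigma=1+o(1)$, gives
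$$
\tau I_j=c_j+\sum_{i=1}^j\kappa_iF(\mathbf x_i)+o(1),\qquad c_j=\tau\,I(\sigma^j\lambda_0).
$$
A pulse lasts for a time $2/h$, during which $I$ varies by $O(\mu/h)$. So (3) gives $\chi_{j+1}-\chi_j=\tau I_j+O(\mu/h^2)$, and hence
$$
\chi_{j+1}-\chi_j=c_j+\sum_{i=1}^j\kappa_iF(\mathbf x_i)+o(1),\qquad 0\le j\le19. \tag{13}
$$

Multiply (13) by $m_j=(-1)^j\binom{19}{j}$ and sum over $j$. The operator $f\mapsto f-f\circ\sigma$ maps $C^{m+1}$ to $C^m$, on a slightly smaller compact set, with norm $O(\mu/h)$. Applying it nineteen times to the function $I$ gives
$$
\sum_{j=0}^{19}m_jc_j=O\bigl(\tau(\mu/h)^{19}\bigr)=O(h^{2\nu-19})=o(1).
$$
The drift has therefore dropped out. For the other terms we use
$$
\sum_{j=0}^{19}m_j(\chi_{j+1}-\chi_j)=-\sum_{j=0}^{20}(-1)^j\binom{20}{j}\chi_j,\qquad \sum_{j=i}^{19}m_j=(-1)^i\binom{18}{i-1}.
$$
With the strengths (12), the result is
$$
\chi_{20}+\chi_0=\sum_{j=1}^{19}(-1)^j\binom{20}{j}\bigl[F(\mathbf x_j)-\chi_j\bigr]+o(1), \tag{14}
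$$
uniformly on $\Sigma$.

The coefficients in (14) are integers. Modulo $2\pi$ we may thus replace each $\chi_j$ on the right by $\operatorname{saw}\chi_j$. Each map $\mathbf x_0\mapsto\mathbf x_j$ preserves volume and sends $\Sigma$ into $\Sigma'$. Consequently
$$
d(\Phi_T,Z)\le\frac\delta3+2^{20}C\,\|F-\operatorname{saw}\chi\|_{L^1(\Sigma')}+o(1),
$$
where $C$ is a Lipschitz constant of $(\lambda,\chi)\mapsto\mathbf x$ on $\Sigma'$.

The constant $2^{20}C$ does not depend on $V$. By Lemma 1, choose $V$ so that the middle term is less than $\delta/3$. The conclusion then holds for all small $h$, and the corresponding durations $20h^{-17\nu}$ fill a half-line. ∎

### C. Control of the mixing

Two further lemmas identify what can be generated once the vortex is reversible. Let $\overline{\mathfrak L}$ be the closure of $\mathfrak L$ in $L^2(B;\mathbb R^3)$.

**Lemma 4.** *For every $\mathbf A\in C_c^\infty(B;\mathbb R^3)$, the field $\nabla\times\mathbf A$ lies in $\overline{\mathfrak L}$.*

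*Proof.* By (4), $pR_{\mathbf c}\in\mathfrak L$ for every $\mathbf c$. Since $[pR_{\mathbf c},p^jR_{\mathbf e}]=-p^{j+1}R_{\mathbf c\times\mathbf e}$, also $p^jR_{\mathbf c}\in\mathfrak L$ for all $j\ge1$. As $p\ne0$ almost everywhere, the Weierstrass theorem shows that these powers span a dense subspace of the radial functions in $L^2$. For every radial mollifier $\zeta$ supported in $B$ we get
$$
\nabla\times(\zeta\mathbf c)=-\frac{\zeta'(r)}{r}R_{\mathbf c}\in\overline{\mathfrak L}.
$$

For $V,W\in\mathfrak L$, the curve $t\mapsto(e^{tV})^*W$ is real analytic in $L^2$, and its derivatives at $t=0$ lie in $\mathfrak L$. Every field orthogonal to $\mathfrak L$ is therefore orthogonal to the whole curve. It follows that the flows $e^{tV}$ preserve $\overline{\mathfrak L}$.

For $\mathbf b\in B$, let $g_{\mathbf b}=e^{H_{\mathbf e}}$ with $\mathbf e=(\operatorname{artanh}|\mathbf b|)\,\mathbf b/|\mathbf b|$. This family extends smoothly to $\mathbf b=0$ and satisfies $g_{\mathbf b}(0)=\mathbf b$. A volume-preserving flow transports a curl by transporting its potential as a one-form. Hence $\overline{\mathfrak L}$ contains the curl of
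$$
\mathbf A_\zeta(\mathbf x)=\int\zeta(g_{\mathbf b}^{-1}\mathbf x)\,[D(g_{\mathbf b}^{-1})(\mathbf x)]^{\mathsf T}\,[Dg_{\mathbf b}(0)]^{\mathsf T}\mathbf A(\mathbf b)\,d\mathbf b .
$$
When $\zeta$ has small support, only $\mathbf b$ near $\mathbf x$ contributes. At $\mathbf b=\mathbf x$, the map $\mathbf b\mapsto\mathbf y=g_{\mathbf b}^{-1}\mathbf x$ has derivative $-Dg_{\mathbf x}(0)^{-1}$, whose determinant has modulus one. Changing variables gives
$$
\mathbf A_\zeta(\mathbf x)=\int\zeta(\mathbf y)\,\mathbf K(\mathbf x,\mathbf y)\,d\mathbf y,
$$
where $\mathbf K$ is smooth, independent of $\zeta$, and satisfies $\mathbf K(\mathbf x,0)=\mathbf A(\mathbf x)$. Thus $\mathbf A_\zeta\to\mathbf A$ in $C^1$ as the support of $\zeta$ shrinks. ∎

The next lemma is classical in substance [14]. We include the argument in order to keep track of supports.

**Lemma 5.** *Let $D$ and $g$ be as in the theorem. Then $g$ is a $d$-limit of finite products of maps $e^{\nabla\times\mathbf A}$ with $\mathbf A\in C_c^\infty(D;\mathbb R^3)$.*

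*Proof.* Cover $D$, up to volume $\delta$, by finitely many nonoverlapping closed dyadic cubes $C_i\subset D$ of diameter less than $\delta$. On a finer grid, approximate the sets $g^{-1}C_i$, up to total volume $\delta$, by nonoverlapping unions of cubes in $D$. We can arrange that the $i$th union has no more cubes than $C_i$. Assign its cubes injectively to cubes of $C_i$.

Since $D$ is open and connected, after a further refinement this assignment extends to a permutation of a finite face-connected family of cubes in $D$. Any rearrangement that moves the cubes accordingly and fixes all other points is within $O(\delta)$ of $g$.

The permutation is a product of exchanges of cubes sharing a face. Each exchange is realized by a half-turn of the box formed by the two cubes. It remains to approximate this half-turn.

Use coordinates centered in the box, with its long side along $x$. Choose a norm $N(x,y)$, smooth away from the origin, whose unit ball lies inside the cross-section and nearly fills it. The planar Hamiltonian flow of $N^2$ is isochronous, by homogeneity. By central symmetry, its half-period map is $(x,y)\mapsto(-x,-y)$.

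Take $\mathbf A=f_1(z)f_2(N^2)\,\mathbf e_z$. Here $f_1$ is a cutoff equal to $1$ except near the top and bottom of the box. The function $f_2$ is constant near $0$, vanishes for $N\ge1$, and has derivative equal to the half-period except near $N=0$ and $N=1$. Then $e^{\nabla\times\mathbf A}$ agrees with the half-turn outside a set of arbitrarily small volume. ∎

*Proof of the theorem.* Consider a family $(g_s)_{0\le s\le s_1}$ in $\mathcal G$, not necessarily continuous, with $g_0=\mathrm{id}$. Call it *traceable* if, for every $\delta>0$, some signal has these two properties:

- $d(\Phi_T,g_{s_1})<\delta$;
- for each $t\in[0,T]$ there is an $s$ with $\|\psi\circ\Phi_t-\psi\circ g_s\|_{L^1}<\delta$.

Traceability depends only on the final map and on the functions $\psi\circ g_s$. It passes to limits in $d$ that are uniform in $s$. By the Proposition, the jump from $\mathrm{id}$ to $Z$ is traceable.

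Traceable families can be concatenated. To see this, first choose a signal for the later family with tolerance $\delta$. Let $L\ge1$ bound the Lipschitz constants of its maps $\Phi_t$ and $\psi\circ\Phi_t$. Then choose a signal for the earlier family with tolerance $\delta/L$. Since all maps preserve volume, the combined errors are less than $2\delta$.

Let $\mathcal C$ be the set of smooth divergence-free fields $V$, tangent to the sphere, for which $(e^{sV})_{0\le s\le s_1}$ is traceable for every $s_1>0$. It has four properties.

(a) It is a convex cone, by the Lie–Trotter product formula.

(b) The set $\mathcal C\cap(-\mathcal C)$ is a Lie algebra, by the commutator product formula.

(c) If $V_n\in\mathcal C$ converge in $L^2$ to a smooth divergence-free tangent field $V$, then $V\in\mathcal C$. Indeed, volume preservation and Gronwall's inequality give
$$
d(e^{sV_n},e^{sV})\le s\,e^{s\operatorname{Lip}V}\|V_n-V\|_{L^1}.
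$$

(d) If $V\in\mathcal C$, then $Z^*V\in\mathcal C$. For this, concatenate $Z$, the flow of $V$, and $Z$ again, and use $\psi\circ Z=\psi$.

Clearly $H\in\mathcal C$. Signals equal to $\varepsilon$ except near their ends show that $H+\varepsilon R\in\mathcal C$. By (d), $-H\in\mathcal C$, and then (a) gives $R\in\mathcal C$.

Next, $Z^*R$ is the rotation field about $(-\omega_x,0,\omega_z)$. So $W=R+Z^*R$ lies in $\mathcal C$ and is a rotation about the $z$ axis. Its flow is periodic and preserves $\psi$, which implies $-W\in\mathcal C$. Hence $-R=Z^*R-W\in\mathcal C$.

By (b), $\mathfrak L\subset\mathcal C$. By (c) and Lemma 4, $\mathcal C$ contains $\nabla\times\mathbf A$ for every $\mathbf A\in C_c^\infty(D;\mathbb R^3)$. Lemma 5 now gives a traceable family that ends arbitrarily close to $g$ and whose members all fix $B\setminus D$. This proves (5) for some $T$.

Finally, place two copies of the jump $Z$ in front of this family. In a concatenation the earliest signal is chosen last, and by the Proposition it can have any sufficiently large duration. So (5) holds for all sufficiently large $T$. ∎

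We can now prescribe the mixing regions. Let $D_1,\dots,D_m\subseteq B$ be disjoint measurable sets of positive volume, and let $D_0$ be the rest of the drop. For a concentration $c$, let $\Pi c$ equal $c$ on $D_0$, and equal the mean of $c$ over $D_i$ on each $D_i$ with $i\ge1$.

**Corollary.** *There is a sequence of signals, with amplitudes tending to zero, whose final maps $\Phi^{(k)}$ converge to the identity in $L^1(D_0)$ and satisfy*
$$
c\circ(\Phi^{(k)})^{-1}\rightharpoonup\Pi c\quad\text{weakly in }L^2(B)
$$
*for every $c\in L^2(B)$.*

*Proof.* Each $D_i$, $i\ge1$, with normalized volume is isomorphic to the unit square as a measure space. It therefore carries a mixing rearrangement, namely a copy of the baker's map. Let $g$ act in this way on each such $D_i$ and as the identity on $D_0$. By the theorem, there is a signal of amplitude at most $1/k$ with $d(\Phi^{(k)},g^k)<1/k$. For Lipschitz $f$,
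$$
\int_B c\,(f\circ\Phi^{(k)})=\int_B c\,(f\circ g^k)+o(1)\longrightarrow\int_B(\Pi c)\,f .
$$
Such functions $f$ are dense in $L^2$, and transport preserves the norm of $c$. ∎

Each $D_i$ is thus homogenized separately, by signals that do not depend on $c$. The choice $D_1=B$ gives complete mixing with no amplitude threshold. If the mixing regions lie in a connected open set $D$, the second inequality in (5) also excludes secondary layers outside $D$ during the process, up to the chosen tolerance.

Two features of the theorem cannot be improved.

*The axis must be oblique.* If $\omega_x=0$, every flow map preserves $\psi$. If $\omega_z=0$, then $\dot x=zx$, and every flow map preserves the half-ball $x>0$. Both constraints pass to $d$-limits, so the flow maps are not dense in either case. This agrees with the shrinking of the chaotic layer near these two orientations observed in [4].

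*Approximation in the mean cannot be replaced by uniform approximation.* On the equator of the drop, $\dot z=-1+a\omega_xy<0$ when $\varepsilon<1$. The south pole therefore never leaves the lower hemisphere. Every flow map is at uniform distance at least $\sqrt2$ from the half-turn about the $x$ axis.

## IV. CONCLUSION

For the model of [3], the amplitude of the rotation places no restriction on the location, size or shape of the region that can be mixed. Rotation about one oblique axis, in one sense and at an arbitrarily small rate, approximates every volume-preserving rearrangement of the drop. The fluid outside the chosen region can be kept near its original tori, in the mean, at all times.

The price is the duration and complexity of the waveform. We give no useful upper bound on $T$, and the signals in the proof are far too long and finely tuned to serve as a laboratory protocol. The theorem concerns the kinematic model (1) without diffusion, and it makes no claim about sinusoidal forcing. Finding short signals for a given target remains open.

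## References

[1] H. Song, J. D. Tice, and R. F. Ismagilov, Angew. Chem. Int. Ed. **42**, 768 (2003).

[2] K. Bajer and H. K. Moffatt, J. Fluid Mech. **212**, 337 (1990); D. Kroujiline and H. A. Stone, Physica D **130**, 105 (1999).

[3] R. Chabreyrie, D. Vainchtein, C. Chandre, P. Singh, and N. Aubry, Phys. Rev. E **77**, 036314 (2008); arXiv:0803.0280.

[4] R. Chabreyrie et al., *Tuning mixing within a droplet for digital microfluidics*, arXiv:0809.0455; *Using resonances to control chaotic mixing within a translating and rotating droplet*, arXiv:0909.3144.

[5] F. Wu and D. Vainchtein, Commun. Nonlinear Sci. Numer. Simul. **19**, 67 (2014).

[6] D. L. Vainchtein, J. Widloski, and R. O. Grigoriev, Phys. Rev. E **78**, 026302 (2008).

[7] W. Hu, *Approximate mixing controllability by switching between two incompressible flows on general domains*, arXiv:2612.19527.

[8] A. Agrachev and B. Kazandjian, *Approximate controllability on the group of volume-preserving diffeomorphisms*, arXiv:2601.16939.

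[9] D. DeTurck, *Rotations, shears, and two-generation on spheres*, arXiv:2610.27507.

[10] E. L. Hahn, Phys. Rev. **80**, 580 (1950); R. W. Gould, T. M. O'Neil, and J. H. Malmberg, Phys. Rev. Lett. **19**, 219 (1967); G. Karras et al., *Orientation and alignment echoes*, arXiv:1502.00019.

[11] E. Hemsing, G. Stupakov, D. Xiang, and A. Zholents, Rev. Mod. Phys. **86**, 897 (2014).

[12] J.-M. Coron, Math. Control Signals Syst. **5**, 295 (1992). The spanning argument in Lemma 2 is in the spirit of H. J. Sussmann and V. Jurdjevic, J. Differential Equations **12**, 95 (1972).

[13] V. Jurdjevic, *Geometric Control Theory* (Cambridge University Press, 1997).

[14] A. I. Shnirelman, Math. USSR Sb. **56**, 79 (1987); Y. Brenier and W. Gangbo, Calc. Var. Partial Differential Equations **16**, 147 (2003).

[15] *NIST Digital Library of Mathematical Functions*, §22.11.

[16] V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006).
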